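\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{par}{9pt}{9pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2}.\thmnote{ #3.}}
\newtheoremstyle{thm}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}
  {\thmnumber{#2}. \thmname{#1}.}
\theoremstyle{par}
\newtheorem{para}{}[subsection]
\theoremstyle{thm}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DT}{\mathrm{DT}}
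\newcommand{\oDT}{\overline{\mathrm{DT}}{}}
\newcommand{\heart}{\mathbin{\heartsuit}}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vdim}{vdim}

\title{A short proof of orthosymplectic wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bu's wall-crossing formulae for motivic
orthosymplectic Donaldson--Thomas invariants, in their original generality.
The main step is that two factorizations $g=hh^\vee$ of one group-like series
differ by the exponential of an anti-invariant Lie series.
The numerical formulae stated alongside the motivic ones are false in general;
the self-dual one fails for a quiver with three vertices.
We prove a corrected version, which needs no orientation,
together with the no-pole theorem on which it rests.
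\end{abstract}

\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

\begin{para}[Overview]
Bu \cite{Bu} extended the Donaldson--Thomas (DT) invariants of
Joyce--Song \cite{JS} and Kontsevich--Soibelman \cite{KS}
to objects carrying an orthogonal or symplectic structure.
His main theorem, \cite[Theorem~5.3.2]{Bu}, describes their dependence on the
stability condition. It consists of four formulae: a linear and a self-dual
one, each in a motivic and a numerical version.

His proof starts from Joyce's coefficients $S,U$ \cite{J4} and their self-dual
analogues. One must then show that the resulting sums can be regrouped into
commutators and the operation $a\heart m=(a-a^\vee)\diamond m$ of the Hall
module. For this step, \cite[Theorem~5.2.3]{Bu} refers to
\cite[Theorem~5.4]{J4} in the linear case. In the self-dual case it refers to
a combinatorial appendix \cite[Appendix~D]{Bu1}, or to a forthcoming paper
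which we have not seen. We replace all of this combinatorics by the following
argument.
\end{para}

\begin{para}[The idea]
Harder--Narasimhan (HN) filtrations write the motive $g$ of all objects as an
ordered product of exponentials, one for each slope. Let $h$ be the left half
of this product, cut in the middle of the factor of slope zero. Then
$g=hh^\vee$, and the motive of all self-dual objects is
$h\diamond\epsilon^\sd$, where $\epsilon^\sd$ is the motive that defines the
self-dual invariants. For two stability conditions $\tau_\pm$, it follows that
\[
 \epsilon^\sd(\tau_-)=\kappa\diamond\epsilon^\sd(\tau_+),\qquad
 \kappa=h_-^{-1}h_+,\qquad \kappa\kappa^\vee=1 .
\]
So $\zeta=\log\kappa$ is a Lie series with $\zeta^\vee=-\zeta$, and $\kappa$
acts as the exponential of the operator $\frac12\zeta\heart(-)$.
This is the required regrouping, with explicit coefficients.
\end{para}

\begin{para}[Results]
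Under the hypotheses of \cite[Theorem~5.3.2]{Bu}, we prove the following.
\begin{enumerate}
\item[(i)] Both motivic formulae hold as stated there (Theorem~\ref{thm-mot}).
The proof is in \S\ref{sec-wc}, and does not use \S\ref{sec-num}.
\item[(ii)] The numerical formulae cannot be proved at their stated strength,
because they are false (\S\ref{sec-counter}). The self-dual one fails for a
quiver with potential. The linear one fails for a linear stack that does not
come from a linear category.
\item[(iii)] Both numerical formulae become true, for all the stacks
considered and without orientations, if one uses orbifold Euler characteristics
and counts a tangent direction of weight $i$ with multiplicity $1/i$
(Theorem~\ref{thm-num}).
\item[(iv)] The original numerical formulae hold for smooth stacks
(\S\ref{par-smooth}). The linear one also holds for moduli of objects in linear
categories (Corollary~\ref{cor-JS}), which covers its uses in \cite{Bu}.
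\end{enumerate}
\end{para}

\begin{para}[What is assumed]
We use the definitions of \cite{Bu}, but none of its lemmas or theorems.
We take for granted the basic geometry of graded and filtered points
\cite{HL,BHIK}. For (i), we quote the motivic integral identity \cite{Bu2},
as \cite{Bu} does; we do not reprove it.
For (iii), we prove both the no-pole theorem and the Behrend function
identities, starting from critical charts and standard facts on Milnor fibres.
Virtual rank projections are not needed.
\end{para}

\begin{para}[Earlier work]
Viewing linear wall-crossing as the refactorization of an ordered product is due
to Reineke \cite{Rei} and Kontsevich--Soibelman \cite{KS}. The HN identity in a
Hall module is due to Young \cite{You}, and the square root defining
$\epsilon^\sd$ to Bu \cite{Bu1}. What we add in \S\ref{sec-wc} is the use of
$\kappa\kappa^\vee=1$, modelled on the polar decomposition of matrices.

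The no-pole theorem is due to Joyce \cite{J3} in the linear case, to Bu
\cite{Bu1} in the self-dual case, and to Bu, Ib\'a\~nez N\'u\~nez and Kinjo
\cite{BIK} for general stacks. Our proof borrows graded points from \cite{BIK},
powers with a variable exponent from Behrend--Ronagh \cite{BR}, and maximal
tori from Joyce \cite{Jsf}. Lemma~\ref{lem-Behrend} extends
\cite[Theorem~5.11]{JS} to arbitrary weights. Like the proofs in
\cite{JS,Bu2}, it rests on proper pushforward of nearby cycles.
\end{para}

\begin{para}[Conventions]
The base field $K$ is algebraically closed of characteristic zero.
Stacks are locally of finite type with affine diagonal.
A quasi-compact stack has a finite stratification by quotients $Y/\GL(N)$
\cite[Proposition~3.5.9]{Kr}. Motives and Behrend functions of a derived stack
live on its classical truncation.
\end{para}

\section{Stacks and invariants}

\subsection{Self-dual linear stacks}

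\begin{para}[The setting]\label{par-setting}
For a stack $\Y$, put $\Grad\Y=\mathrm{Map}(B\Gm,\Y)$ and
$\Filt\Y=\mathrm{Map}(\mathbb A^1/\Gm,\Y)$. The associated graded map
$\gr\colon\Filt\Y\to\Grad\Y$ is quasi-compact, and the map
$\ev\colon\Filt\Y\to\Y$ forgetting the filtration is representable
\cite[\S1]{HL}.

We fix a self-dual $(-1)$-shifted symplectic linear stack $\X$, as in
\cite[\S5.3.1]{Bu}. It has a direct sum, an action of scalars, and an
involution $(-)^\vee$ that inverts scalars and preserves the symplectic form.
Its fixed stack is $\X^\sd$. Linearity means that $\Grad\X$ is the stack of
families $(x_j)_{j\in\mathbb Z}$ of points of $\X$, almost all zero.
Since $(x^\vee)_j=(x_{-j})^\vee$, the stack $\Grad\X^\sd$ consists of such
families $(x_j)_{j\ge0}$ with $x_0$ self-dual.

It is assumed that $\X$ is \emph{Nisnevich locally fundamental}: it has a
representable Nisnevich cover by stacks $Y/\GL(N)$ with $Y$ affine.
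The self-dual structures on $x$ form a closed subscheme of
$\mathrm{Isom}(x,x^\vee)$. So $\X^\sd\to\X$ is affine, and $\X^\sd$ has such a
cover too.
\end{para}

\begin{para}[Filtrations]\label{par-filt}
Let $C=\pi_0(\X)\setminus\{0\}$. We write $\alpha,\beta$ for elements of $C$,
and $\theta,\rho$ for elements of $\pi_0(\X^\sd)$. Components of $\Filt\X$
parametrize filtrations with steps of classes $\alpha_1,\dots,\alpha_n$.
Those of $\Filt\X^\sd$ parametrize self-dual filtrations, with steps
$\alpha_1,\dots,\alpha_n,\rho,\alpha_n^\vee,\dots,\alpha_1^\vee$.
The map $\ev$ is assumed quasi-compact on each component.

Giving a filtration is equivalent to giving a coarsening of it and a filtration
of each coarse step. In the self-dual case, one filters the steps to the left
of the middle, and gives a self-dual filtration of the middle step.
For abstract linear stacks, these equivalences of stacks are
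\cite[\S6.3]{BHIK}.
\end{para}

\begin{para}[Opposite filtrations]\label{par-opp}
Let $(\Y,\Z)$ be either $(\X_{\alpha+\beta},\X_\alpha\times\X_\beta)$ or
$(\X^\sd_{\alpha+\theta+\alpha^\vee},\X_\alpha\times\X^\sd_\theta)$.
Regard $\Z$ as a component of $\Grad\Y$, using the cocharacter $\lambda$ of
weight $1$ on the first factor and $0$ on the second. Let $\Z^\pm\to\Z$ be the
components of $\Filt\Y$ for $\lambda^{\pm1}$.
Let $d_i$ be the rank of the weight $i$ part of the tangent complex of $\Y$
along $\Z$, and put
\begin{equation}\label{eq-d}
 d=\sum_{i>0}d_i,\qquad \bar d=\sum_{i>0}\frac{d_i}{i}.
\end{equation}
We write $d(\alpha,\beta)$ or $d(\alpha,\theta)$ when the classes matter.
The symplectic form gives $d_{-i}=-d_i$, so $\vdim\Z^\pm=\pm d$.
\end{para}

\begin{para}[Stability conditions]
A stability condition is a map $\tau$ from $C$ to a totally ordered set, with
$\tau(\alpha+\beta)$ weakly between $\tau(\alpha)$ and $\tau(\beta)$.
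A point is semistable if it has no filtration with steps $\alpha,\beta$ such
that $\tau(\alpha)>\tau(\beta)$. There are two further requirements.
First, zero and the semistable points of slope $t$ form an open linear
substack $\X(\tau;t)$. Second, the stacks of HN filtrations, whose steps are
semistable of strictly decreasing slopes, stratify $\X$ through $\ev$.
Note that $\X(\tau;t)$ is closed under extensions, because an open substack of
$\mathbb A^1/\Gm$ containing the origin is the whole stack.

We call $\tau$ \emph{permissible} if the semistable locus of each class is
quasi-compact. We call it \emph{self-dual} if duality induces an
order-reversing involution of the slopes; the fixed slope is denoted $0$.
We say that $\tau_0$ \emph{dominates} $\tau$ if $\tau_0$ is a non-decreasing
function of $\tau$. All stability conditions below are permissible and
self-dual.
\end{para}

\begin{lemma}\label{lem-finite}
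Consider only classes with non-empty semistable locus. Each $\alpha$ has
finitely many decompositions $\alpha_1+\dots+\alpha_n$ into classes of equal
slope. Each $\theta$ has finitely many decompositions $\alpha+\rho+\alpha^\vee$
with $\tau(\alpha)=0$.
\end{lemma}

\begin{proof}
Stratify the semistable locus of class $\alpha$ by finitely many $Y/\GL(N)$,
and let $T$ be the diagonal torus. Cut each $Y$ into finitely many connected
pieces on which the identity component of the $T$-stabilizer is constant.
On each piece, this torus splits the points into weight spaces of constant
classes. A sum of semistable points of classes $\alpha_1,\dots,\alpha_n$
carries an action of $\Gm^n$, which we can conjugate into $T$. So the
$\alpha_i$ arise by grouping the weight spaces on one of the pieces.
The second claim follows from the first, as $\X^\sd\to\X$ is quasi-compact.
\end{proof}

\subsection{Motives and invariants}

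\begin{para}[The Hall algebra and module]
Let $\MM(\Y)$ be the space of locally finite $\mathbb Q$-combinations of
representable morphisms of finite type to $\Y$, modulo cutting along closed
substacks. It is a ring under fibre product, and constructible functions define
elements of it. In the notation of \S\ref{par-opp}, the Hall product $a*b$ and
the action $a\diamond m$ are obtained by applying $\ev_!\gr^*$, through $\Z^+$,
to $a\boxtimes b$ and $a\boxtimes m$.

By \S\ref{par-filt} and base change, $\MM(\X)$ is an associative algebra with
unit $[\{0\}]$, and $\MM(\X^\sd)$ is a module. Duality reverses filtrations, so
$(a*b)^\vee=b^\vee*a^\vee$. Both $[a,b]=a*b-b*a$ and
$a\heart m=(a-a^\vee)\diamond m$ have the form
\begin{equation}\label{eq-Delta}
 \Delta c=(\ev_!\gr^*c)_{\Z^+}-(\ev_!\gr^*c)_{\Z^-},
 \qquad c=a\boxtimes b\ \text{ or }\ a\boxtimes m ,
\end{equation}
where the subscript indicates the stack of filtrations used.
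\end{para}

\begin{para}[Invariants]
Put $\delta(\tau;t)=[\X(\tau;t)]$ and $\delta^\sd(\tau)=[\X(\tau;0)^\sd]$.
The epsilon motives are defined by
\[
 \sum_{\tau(\alpha)=t}\epsilon_\alpha(\tau)=\log\delta(\tau;t),\qquad
 \epsilon^\sd(\tau)=\sum_\theta\epsilon^\sd_\theta(\tau)
 =\delta(\tau;0)^{-1/2}\diamond\delta^\sd(\tau).
\]
These series are finite in each class by Lemma~\ref{lem-finite}, and are
supported on semistable loci. We have
$\epsilon_\alpha(\tau)^\vee=\epsilon_{\alpha^\vee}(\tau)$.

Let $\int$ be pushforward to the ring of motives over $K$, with $\LL=[\mathbb
A^1]$ and all $\LL^i-1$ inverted. An element of this ring is \emph{regular} if
it needs only the denominators $\LL$ and $1+\LL+\dots+\LL^{i}$. It then has an
Euler characteristic $\chi$. With $\nu$ the Behrend function and $\nu^\mot$ its
motivic refinement \cite{BBBJ,Bu2}, the invariants of \cite{Bu} are
\begin{align*}
 \DT^\mot_\alpha&=(\LL^{1/2}-\LL^{-1/2})\int\epsilon_\alpha\,\nu^\mot,&
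 \DT^{\mot,\sd}_\theta&=\int\epsilon^\sd_\theta\,\nu^\mot,\\
 \DT_\alpha&=\chi\Bigl((1-\LL)\int\epsilon_\alpha\,\nu\Bigr),&
 \DT^\sd_\theta&=\chi\Bigl(\int\epsilon^\sd_\theta\,\nu\Bigr).
\end{align*}
The first row takes values in monodromic motives. It requires
\emph{orientation data}: square roots of the canonical bundles of $\X$ and
$\X^\sd$ which induce the product orientations on $\Grad\X$ and $\Grad\X^\sd$.
Linear statements need only the data on $\X$.
The second row is well defined by Corollary~\ref{cor-nopole}.
\end{para}

\section{Wall-crossing}\label{sec-wc}

From now on, fix stability conditions $\tau_+,\tau_-$, both dominated by a
stability condition $\tau_0$.

\subsection{The universal formula}

\begin{para}[Ordered products]
Let $F$ be the algebra of all formal $\mathbb Q$-combinations of words
$e_w=e_{\alpha_1}\cdots e_{\alpha_n}$, where $w=(\alpha_1,\dots,\alpha_n)$ is a
sequence in $C$. Such a word has length $|w|=n$ and class
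$\alpha_1+\dots+\alpha_n$. Put
$[e_w]=[\dots[e_{\alpha_1},e_{\alpha_2}],\dots,e_{\alpha_n}]$, and call a
formal combination of these a \emph{Lie series}. By the
Baker--Campbell--Hausdorff formula, exponentials of Lie series form a group.
Let $(-)^\vee$ be the anti-involution of $F$ with
$e_\alpha^\vee=e_{\alpha^\vee}$.

For $\xi\in F$ without constant term, let $\xi_t$ be its part in classes of
$\tau_\pm$-slope $t$. Define
\[
 P_\pm(\xi)=\prod_t\exp(\xi_t),\qquad
 H_\pm(\xi)=\Bigl(\prod_{t>0}\exp(\xi_t)\Bigr)\exp(\xi_0/2),
\]
with slopes decreasing from left to right. Only finitely many factors affect
the words in a given multiset of letters. Hence these products are defined, and
are exponentials of Lie series whenever $\xi$ is a Lie series.
\end{para}

\begin{theorem}\label{thm-univ}
Let $e=\sum_{\alpha\in C}e_\alpha$. There is a unique $\xi$ with
$P_-(\xi)=P_+(e)$. Put
\[
 \kappa=H_-(\xi)^{-1}H_+(e),\qquad \zeta=\log\kappa .
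\]
Then $\xi$ and $\zeta$ are Lie series, and $\zeta^\vee=-\zeta$.
\end{theorem}

\begin{proof}
Write $g=P_+(e)$. Since $P_-(\xi)$ equals $1+\xi$ plus products of parts of
$\xi$, uniqueness follows by induction on length. For existence, suppose that
$\xi'$ is a Lie series with $P_-(\xi')=g$ in lengths less than $n$.
Then $r=\log(P_-(\xi')^{-1}g)$ is a Lie series in lengths at least $n$, and
$P_-(\xi'+r)=g$ in lengths up to $n$. Starting from $\xi'=0$, this converges to
a Lie series $\xi$. It follows that $\zeta$ is a Lie series as well.

Duality reverses both products and slopes, so
$P_\pm(\eta)^\vee=P_\pm(\eta^\vee)$ for all $\eta$. Thus $g^\vee=g$, and
$\xi^\vee=\xi$ by uniqueness. Therefore
\[
 H_+(e)\,H_+(e)^\vee=g=H_-(\xi)\,H_-(\xi)^\vee .
\]
This says that $\kappa\kappa^\vee=1$, that is, $\zeta^\vee=-\zeta$.
\end{proof}

\begin{para}[Separating the slopes of $\tau_0$]\label{par-support}
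Let $e^{(s)}=\sum_{\tau_0(\alpha)=s}e_\alpha$, and solve
$P_-(\xi^{(s)})=P_+(e^{(s)})$ as above, using only these letters.
Multiplying these equations in decreasing order of $s$ gives
$\xi=\sum_s\xi^{(s)}$, by dominance and uniqueness. The factors with $s>0$ then
cancel in $\kappa$, so that $\kappa=H_-(\xi^{(0)})^{-1}H_+(e^{(0)})$.
\end{para}

\begin{para}[Coefficients]\label{par-coef}
Write $\xi=\sum\xi(w)e_w$ and $\zeta=\sum\zeta(w)e_w$, and set
\[
 \tilde U(w)=\frac{\xi(w)}{|w|},\qquad
 \tilde U^\sd(w_1;\dots;w_n)=\frac1{2^n\,n!}\prod_{i=1}^n\frac{\zeta(w_i)}{|w_i|}.
\]
The Dynkin--Specht--Wever theorem says that $e_w\mapsto[e_w]/|w|$ fixes every
Lie series \cite[Theorem~1.4]{Reu}. Since
$\kappa=\exp\bigl(\frac12(\zeta-\zeta^\vee)\bigr)$, we obtain
\begin{equation}\label{eq-regroup}
 \xi=\sum_w\tilde U(w)\,[e_w],\qquad
 \kappa=\sum_{n\ge0}\ \sum_{w_1,\dots,w_n}\tilde U^\sd(w_1;\dots;w_n)
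 \prod_{i=1}^n\bigl([e_{w_i}]-[e_{w_i}]^\vee\bigr).
\end{equation}
Each word in the first sum has letters of a single $\tau_0$-slope, and all
letters in the second have $\tau_0$-slope $0$. Everything below holds for any
coefficients satisfying \eqref{eq-regroup} with these supports.
\end{para}

\begin{para}[Comparison with the original coefficients]
In \cite{Bu}, the numbers $\tilde U,\tilde U^\sd$ are any that regroup
$\sum U(w)e_w$ and $\sum U^\sd(w)e_w$ in this way, for the explicit $U,U^\sd$
of \cite[\S5.1.3]{Bu}. We check that these two series are $\xi$ and $\kappa$.
This only matches notation, and is not used in the proofs.

Let $f_\alpha$ be the part of class $\alpha$ of $\exp(e_t)$, where
$t=\tau_+(\alpha)$. Then $g$ is the sum of all
$f_{\alpha_1}\cdots f_{\alpha_n}$ with strictly decreasing $\tau_+$-slopes.
Let $g_\pm$ be the products of the factors with $t>0$ in $P_+(e)$ and
$P_-(\xi)$. The formulae for $U,U^\sd$ are the expansions of
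\[
 \xi_t=\log(\exp\xi_t),\qquad
 \kappa=(\exp\xi_0)^{-1/2}\cdot g_-^{-1}g_+\cdot\exp(e_0/2),
\]
provided that $f_{\alpha_1}\cdots f_{\alpha_n}$ has coefficient $S$ in
$\exp\xi_t$, and $S^\sd$ in $g_-^{-1}g_+$. The former is the usual inversion of
the HN recursion \cite[Theorem~4.5]{J4}. For the latter, let $R$ project onto
classes of positive $\tau_-$-slope. Then $R(g_-^{-1}g)=0$, so
$g_-^{-1}=1-R(g_-^{-1}(g-1))$. Iterate this and multiply by $g_+$. At each
position $i$, a factor $g-1$ either ends or does not, so the coefficient is
$\prod_{i=1}^n(p_i-q_i)$. Here $p_i$ and $q_i$ are the indicators of
$\tau_+(\alpha_i)>\tau_+(\alpha_{i+1})$ and of
$\tau_-(\alpha_1+\dots+\alpha_i)>0$, with $\tau_+(\alpha_{n+1})=0$.
This product is the definition of $S^\sd$.
\end{para}

\subsection{Wall-crossing for epsilon motives}

\begin{para}
Let $\varphi$ be the substitution $e_\alpha\mapsto\epsilon_\alpha(\tau_+)$.
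A $\tau_\pm$-semistable point is $\tau_0$-semistable. So by
Lemma~\ref{lem-finite} for $\tau_0$, the map $\varphi$ is defined on series in
letters of a single $\tau_0$-slope, with finitely many non-zero terms in each
class. It respects products, classes and duality.
\end{para}

\begin{theorem}\label{thm-eps}
We have $\sum_\alpha\epsilon_\alpha(\tau_-)=\varphi(\xi)$ and
$\epsilon^\sd(\tau_-)=\varphi(\kappa)\diamond\epsilon^\sd(\tau_+)$. That is,
\begin{align*}
 \sum_\alpha\epsilon_\alpha(\tau_-)&=\sum\tilde U(w)\,\varphi[e_w],\\
 \epsilon^\sd(\tau_-)&=\sum\tilde U^\sd(w_1;\dots;w_n)\,
 \varphi[e_{w_1}]\heart\cdots\heart\varphi[e_{w_n}]\heart\epsilon^\sd(\tau_+),
\end{align*}
and the sums are finite in each class.
\end{theorem}

\begin{proof}
Let $\tau=\tau_\pm$. If the $\tau$-HN factors of a point all have
$\tau_0$-slope $s$, the point lies in $\X(\tau_0;s)$, by closure under
extensions. If their $\tau_0$-slopes drop at some step, cutting the filtration
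there shows that the point is $\tau_0$-unstable. So $\X(\tau_0;s)$ is the union
of the HN strata of the first kind. Writing
$\epsilon_\pm^{(s)}=\sum_{\tau_0(\alpha)=s}\epsilon_\alpha(\tau_\pm)$, we get
\begin{equation}\label{eq-HN}
 P_+(\epsilon_+^{(s)})=\delta(\tau_0;s)=P_-(\epsilon_-^{(s)}).
\end{equation}

Duality permutes the HN strata, so self-dual points lie over strata of
symmetric type. Give the steps of such a stratum weights symmetric about zero.
Its fixed stack is then both its preimage in $\X^\sd$ and an open substack of
$\Filt\X^\sd=(\Filt\X)^{\mathbb Z_2}$. It consists of the self-dual filtrations
with semistable steps $\alpha_1,\dots,\alpha_n,\rho,\dots,\alpha_1^\vee$, where
$\tau(\alpha_1)>\dots>\tau(\alpha_n)>0$ and $\rho$ may be zero. Since
$\delta^\sd(\tau)=\delta(\tau;0)^{1/2}\diamond\epsilon^\sd(\tau)$, this gives
\begin{equation}\label{eq-HNsd}
 H_+(\epsilon_+^{(0)})\diamond\epsilon^\sd(\tau_+)=\delta^\sd(\tau_0)
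 =H_-(\epsilon_-^{(0)})\diamond\epsilon^\sd(\tau_-).
\end{equation}

By \eqref{eq-HN}, the motives $\varphi(\xi^{(s)})$ and $\epsilon_-^{(s)}$ have
the same image under $P_-$. They are therefore equal in each class $\alpha$, by
induction on the greatest length of a decomposition of $\alpha$ in
Lemma~\ref{lem-finite} for $\tau_0$. Now \eqref{eq-HNsd} and
\S\ref{par-support} give the formula for $\epsilon^\sd(\tau_-)$.
Substituting \eqref{eq-regroup} gives the displayed sums, which are finite by
the same lemma.
\end{proof}

\subsection{Wall-crossing for motivic DT invariants}

\begin{para}[The integral identity]\label{par-integral}
We quote \cite[Theorem~4.2.2]{Bu2}. Let $\Y$ be an oriented $(-1)$-shifted
symplectic stack whose truncation is Nisnevich locally fundamental, and give
$\Grad\Y$ the induced symplectic form and orientation. Then
\[
 \gr_!\,\ev^*\nu^\mot_\Y=\LL^{(\vdim\Filt\Y)/2}\,\nu^\mot_{\Grad\Y}.
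\]
The induced orientation is that of $\Y$, twisted by the determinant of the
positive weight part of the cotangent complex. The symplectic form identifies
this determinant with that of the negative weight part. So in \S\ref{par-opp},
the cocharacters $\lambda$ and $\lambda^{-1}$ induce the same orientation on
$\Z$. Given orientation data, it is the product orientation, and
$\nu^\mot_\Z=\nu^\mot\boxtimes\nu^\mot$.
\end{para}

\begin{para}[Notation]\label{par-L}
Put $\{d\}=(\LL^{d/2}-\LL^{-d/2})/(\LL^{1/2}-\LL^{-1/2})$.
For $w=(\alpha_1,\dots,\alpha_m)$, and for words $w_i$ of classes $\beta_i$,
the coefficients of \cite[\S5.3.6]{Bu} are
\begin{align*}
 L(w)&=\prod_{i=2}^m\{d(\alpha_1+\dots+\alpha_{i-1},\alpha_i)\},\\
 L^\sd(w_1;\dots;w_n;\rho)&=\prod_{i=1}^nL(w_i)\,
 \Bigl\{d\Bigl(\beta_i,\ \rho+\sum_{j>i}(\beta_j+\beta_j^\vee)\Bigr)\Bigr\}.
\end{align*}
We abbreviate $\DT^\mot_{\alpha_1}\cdots\DT^\mot_{\alpha_m}$ to $\DT^\mot_w$.
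\end{para}

\begin{theorem}\label{thm-mot}
Given orientation data, we have the finite sums
\begin{align}
 \DT^\mot_\alpha(\tau_-)&=\sum\tilde U(w)\,L(w)\,\DT^\mot_w(\tau_+),
 \label{eq-wc}\\
 \DT^{\mot,\sd}_\theta(\tau_-)&=\sum\tilde U^\sd(w_1;\dots;w_n)\,
 L^\sd(w_1;\dots;w_n;\rho)
 \prod_{i=1}^n\DT^\mot_{w_i}(\tau_+)\cdot\DT^{\mot,\sd}_\rho(\tau_+).
 \label{eq-wcsd}
\end{align}
The first runs over words of class $\alpha$. The second runs over $n\ge0$,
words $w_i$ of classes $\beta_i$, and $\rho$, such that
$\theta=\rho+\sum_i(\beta_i+\beta_i^\vee)$.
\end{theorem}

\begin{proof}
For $c\in\MM(\Z)$ of quasi-compact support, the projection formula and
\S\ref{par-integral} give
\[
 \int_\Y\Delta c\cdot\nu^\mot=(\LL^{d/2}-\LL^{-d/2})\int_\Z c\cdot\nu^\mot .
\]
Put $J(a)=(\LL^{1/2}-\LL^{-1/2})\int a\,\nu^\mot$ on $\X$, and
$J(m)=\int m\,\nu^\mot$ on $\X^\sd$. By \eqref{eq-Delta},
\begin{equation}\label{eq-J}
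 J([a,b])=\{d\}\,J(a)\,J(b),\qquad J(a\heart m)=\{d\}\,J(a)\,J(m).
\end{equation}
Apply $J$ to Theorem~\ref{thm-eps}.
\end{proof}

\section{Numerical invariants}\label{sec-num}

All motives that we integrate in this section have quasi-compact support, and
we shrink the ambient stacks accordingly.

\subsection{The no-pole theorem}

\begin{para}[Pure motives]
The functor $\Grad$ preserves fibre products, stratifications, and representable
morphisms of finite type \cite[\S1]{HL}. So
$[\mathcal W]\mapsto[\Grad\mathcal W]$ defines a ring homomorphism
$\Gamma\colon\MM(\Y)\to\MM(\Grad\Y)$ commuting with pullback and pushforward.

Each stack below has a torus $A$ of \emph{scalars}, whose dimension we denote
by $k$. It is $\Gm$ for $\X_\alpha$, trivial for $\X^\sd_\theta$, the product
torus for a product, and that of $\Y$ for $\Z^\pm$. It embeds in every
stabilizer, since a proper root of the scalar cocharacter would be a grading of
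non-integral weight. A graded point is \emph{scalar} if its cocharacter factors
through $A$. By \S\ref{par-setting}, this is an open and closed condition.

Call a motive $a$ \emph{pure} if $\Gamma a$ is supported on scalar graded
points. Purity is preserved by external products, by multiplication with any
motive, and by pushforward along $\Z^\pm\to\Y$.
\end{para}

\begin{theorem}\label{thm-pure}
The motives $\epsilon_\alpha(\tau)$ and $\epsilon^\sd_\theta(\tau)$ are pure.
\end{theorem}

\begin{proof}
Let $\delta=\delta(\tau;t)$, with $t=0$ in the self-dual case. For an integer
$n\ge0$, the motive $\delta^n$ parametrizes filtrations with $n$ steps in
$\X(\tau;t)$, possibly zero. Likewise, $\delta^n\diamond\delta^\sd$
parametrizes self-dual filtrations with $2n+1$ such steps.
Since $\Grad\Filt=\Filt\Grad$, a graded filtration is a filtration of each
graded piece. Hence
\[
 \Gamma(\delta^n)=\mathop{\boxtimes}_{j\in\mathbb Z}\delta^n,\qquad
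 \Gamma(\delta^n\diamond\delta^\sd)=
 (\delta^n\diamond\delta^\sd)\boxtimes\mathop{\boxtimes}_{j>0}\delta^{2n+1}.
\]
On each component these are identities of polynomials in $n$, because
$\delta^n=\sum_i\binom ni(\delta-1)^i$ is a finite sum in each class.
In a non-zero class, $\delta^n$ is divisible by $n$. Taking the coefficient of
$n$ in the first identity shows that $\Gamma(\log\delta)$ vanishes where two
graded pieces are non-zero. Putting $n=-1/2$ in the second shows that
$\Gamma\epsilon^\sd$ vanishes where a piece of weight $j>0$ is non-zero.
\end{proof}

\begin{lemma}\label{lem-toric}
Let $a\in\MM(\Y)$ be pure, and let $p\colon Y/T\to\Y$ be representable, with
$T$ a torus and $Y$ an algebraic space of finite type. Then $p^*a$ is a
combination of classes $[Z/T]$ in which every stabilizer $D$ satisfies
$D^\circ\subset A$.
\end{lemma}

\begin{proof}
We have $\Grad(Z/T)=\coprod_\mu Z^\mu/T$, over the cocharacters $\mu$ of $T$.
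For a $T$-space $Z$ over $Y$, let $Z(\mu)\subset Z^\mu$ be the locus where
$\mu$ is not scalar. The operator $E_\mu[Z/T]=[Z(\mu)/T]$ on $\MM(Y/T)$ kills
$p^*a$, by purity. Write $p^*a=\sum c_i[Z_i/T]$. Finitely many stabilizers $D$
occur in the $Z_i$; choose finitely many $\mu$, including generators of each
$D^\circ$. Then
\[
 p^*a=\prod_\mu(1-E_\mu)\,p^*a
 =\sum_i c_i\Bigl[\Bigl(Z_i\setminus\bigcup_\mu Z_i(\mu)\Bigr)\big/T\Bigr].
 \qedhere
\]
\end{proof}

\begin{para}\label{par-u}
Stratify $\Y$ by quotients $Y/\GL(N)$, and put $u_0=\sum[Y/T]/N!$, where $T$ is
the diagonal torus. For a stack $\mathcal W$, let $\chi'_k(\mathcal W)$ be the
Euler characteristic of the set of isomorphism classes of points with
$k$-dimensional stabilizer. This is the na\"ive Euler characteristic of
\cite{Jcf}. It is additive, and integrals against it can be computed fibre by
fibre.
\end{para}

\begin{corollary}\label{cor-nopole}
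If $a$ is pure, then $(\LL-1)^k\int a$ is regular, with Euler characteristic
$\chi'_k(au_0)$. In particular, $\DT_\alpha$ and $\DT^\sd_\theta$ are defined.
\end{corollary}

\begin{proof}
We have $\int_{Y/\GL(N)}a=[\GL(N)/T]^{-1}\int_{Y/T}a$. The first factor is
regular, with Euler characteristic $1/N!$. A $T$-space with constant stabilizer
$D$ is a torsor for the torus $T/D$ over a space $B$, so its quotient by $T$
has motive $[B]/(\LL-1)^{\dim D}$. By Lemma~\ref{lem-toric}, we only need such
spaces with $\dim D\le k$.
\end{proof}

\begin{para}[The numerical formulae]\label{par-smooth}
The numerical formulae asserted in \cite[Theorem~5.3.2]{Bu} are
\eqref{eq-wc} and \eqref{eq-wcsd} for $\DT$ and $\DT^\sd$, with each $\{d\}$
replaced by its value $(-1)^{d-1}d$ at $\LL^{1/2}=-1$.
Suppose that $\X$ is the $(-1)$-shifted cotangent stack of a smooth stack.
For the canonical orientation data, $\nu^\mot=\LL^{-\dim/2}$
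\cite[Theorem~2.5.5]{Bu2}, while $\nu=(-1)^{\dim}$. By
Corollary~\ref{cor-nopole} we may apply $\chi$ to Theorem~\ref{thm-mot}, and
this proves both formulae in the smooth case.
\end{para}

\subsection{Counterexamples}\label{sec-counter}

\begin{para}[The self-dual formula]\label{eg-triangle}
Take the quiver $1\to2\to3\to1$, with its $3$-cycle as potential. Let the
involution exchange the vertices $1$ and $3$, with all signs $+1$. Let
$\tau_\pm$ be given by the slope functions $\pm(1,0,-1)$, and let $\tau_0$ be
constant. This is an instance of the setting of \cite[\S6.1]{Bu}.
For $\theta=(1,1,1)$,
\[
 \X^\sd_\theta=\mathrm{Crit}(x^2y)\big/(\Gm\times\mathrm O(1)).
\]
Here $x$ is the common value of the arrows $1\to2\to3$, and $y$ is the arrow
$3\to1$. Their $\Gm$-weights are $-1$ and $2$, and $\mathrm O(1)$ changes the
sign of $x$. The critical locus is $x^2=xy=0$.

The $\tau_+$-semistable locus is $\{x\ne0\}$, which is empty. The
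$\tau_-$-semistable locus is $\{y\neq0\}\simeq B(\mu_2\times\mu_2)$, with
motive $1$ and Behrend function $1$. The only decompositions
$\theta=\alpha+\rho+\alpha^\vee$ have $\rho=(0,1,0)$, and $\alpha=(1,0,0)$ or
its dual. These $\alpha$ have non-zero slope, so $\epsilon^\sd_\theta(\tau_\pm)$
are the classes of the semistable loci. Thus
\[
 \DT^\sd_\theta(\tau_+)=0,\qquad\DT^\sd_\theta(\tau_-)=1 .
\]
For $\alpha=(1,0,0)$ we have $d_1=-1$ and $d_2=1$, so
$d(\alpha,\rho)=d(\alpha^\vee,\rho)=0$. Every correction term in the asserted
formula therefore vanishes, whatever the choice of $\tilde U^\sd$, and the
formula reads $1=0$. The step that fails is the numerical analogue of
\eqref{eq-J}, in \cite[\S5.3.8]{Bu}.
\end{para}

\begin{para}[The linear formula]
The axioms of a linear stack also allow weight $2$. Let
\[
 \X_{(m,n)}=\mathrm{Crit}\Bigl(\sum_{i\le m,\,j\le n}x_{ij}^2\,y_{ij}\Bigr)
 \Big/\bigl((\Gm^m\rtimes\mathfrak S_m)\times(\Gm^n\rtimes\mathfrak S_n)\bigr),
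\]
where $x_{ij}$ and $y_{ij}$ have characters $t_j/s_i$ and $(s_i/t_j)^2$.
The fixed locus and centralizer of a cocharacter split into blocks, so block
sum makes this a linear stack. Duality transposes $x$ and $y$, and sends
$(s,t)$ to $(t^{-1},s^{-1})$.

View the non-zero coordinates of a point as arrows $i\to j$ and $j\to i$ between
$m+n$ vertices. Subobjects are the sets of vertices closed under arrows. They
form a finite lattice, so $\tau_\pm=\pm(m-n)/(m+n)$ have HN filtrations by the
usual argument. Each is the only filtration of its numerical type, so the strata
are disjoint unions of open subsets of coordinate subspaces, intersected with
the critical locus. Thus $\tau_\pm$ are stability conditions.

In class $(1,1)$, the semistable loci are $\varnothing$ and
$B(\Gm\times\mu_2)$, with invariants $0$ and $1$. But $d((1,0),(0,1))=0$, so the
asserted linear formula makes these equal.
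\end{para}

\subsection{Orbifold DT invariants}

\begin{para}[Definition]
Define $\chi_k$ like $\chi'_k$, but giving a point $z$ the weight
$1/|\pi_0\Aut z|$. A \emph{toric unit} on $\Y$ is a combination $u$ of
representable morphisms $Y/T\to\Y$, with $T$ a torus, such that every fibre of
$u$ has Euler characteristic $1$. An example is $u_0$ from \S\ref{par-u}.
For a pure motive $a$, put $I(a)=\chi_k(au)$, and define
\[
 \oDT_\alpha=-I(\epsilon_\alpha\,\nu),\qquad
 \oDT^\sd_\theta=I(\epsilon^\sd_\theta\,\nu).
\]
\end{para}

\begin{lemma}\label{lem-I}
The number $I(a)$ does not depend on $u$. For any motive $b$, we have
$I(ab)=I(a\,\chi(b))$, where $\chi(b)$ is the function given by the Euler
characteristics of the fibres. Moreover, $I$ is multiplicative for external
products, and is unchanged by pushforward along representable morphisms that
identify the scalars.
\end{lemma}

\begin{proof}
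By Lemma~\ref{lem-toric}, $au$ is a combination of stacks with diagonalizable
stabilizers $D$ of dimension at most $k$. For a $D$-space $W$, we have
$\chi(W^{D^\circ})=\chi(W)$, and so
\begin{equation}\label{eq-fibre}
 \chi_k(W/D)=\chi(W)\,\chi_k(BD)\qquad(\dim D\le k).
\end{equation}
Applying this to the fibres of $b$ gives $\chi_k(aub)=\chi_k(au\,\chi(b))$.
For a second toric unit $u'$, we get $\chi_k(au)=\chi_k(auu')=\chi_k(au')$.
The remaining claims follow, because external products and representable
pullbacks of toric units are toric units.
\end{proof}

\subsection{Wall-crossing for numerical invariants}

\begin{theorem}\label{thm-num}
The formulae \eqref{eq-wc} and \eqref{eq-wcsd} hold for $\oDT$ and $\oDT^\sd$,
with each $\{d\}$ replaced by $(-1)^{d-1}\bar d$, where $\bar d$ is defined in
\eqref{eq-d}. No orientation is required.
\end{theorem}

In \S\ref{eg-triangle}, we have $\bar d=-\frac12$, and the formula reads
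$\frac14=0+\frac12\cdot1\cdot\frac12$. The proof is in \S\ref{par-proof}, after
the following local statement.

\begin{lemma}\label{lem-Behrend}
Let $V$ be a smooth affine $\Gm$-variety, $f$ an invariant function, and $y$ a
fixed point of $Y=\mathrm{Crit}(f)$. Let $t_i$ be the dimension of the weight
$i$ part of $T_yY$. Let $Y_y^\pm$ be the sets of points other than $y$ that
flow to $y$ as $t^{\pm1}\to0$. Then
\begin{gather*}
 \nu_Y(y)=(-1)^{\sum_{i\ne0}t_i}\,\nu_{Y^{\Gm}}(y),\\
 \chi_0\bigl([Y^+_y/\Gm]\,\nu_Y\bigr)-\chi_0\bigl([Y^-_y/\Gm]\,\nu_Y\bigr)
 =\Bigl(\sum_{i\ne0}\frac{t_i}i\Bigr)\,\nu_Y(y).
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $f(y)=0$ and, by the Lefschetz principle, $K=\mathbb C$.
The Hessian pairs opposite weights of $T_yV/T_yY$, so we may take the $t_i$ from
$T_yV$ instead. On $f^{-1}(0)$, the extension of $\nu_Y$ by zero is
$(-1)^{\dim V}(1-\psi)$, where $\psi$ is the Euler characteristic of the Milnor
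fibre \cite[Theorem~4.7]{JS}. The circle acts on the Milnor fibre at $y$, with
fixed locus the Milnor fibre of $f$ on $V^0=V^{\Gm}$. So $\psi(y)$ can be
computed on $V^0$, which gives the first identity.

The stacks $V_y^\pm/\Gm$ are weighted projective spaces, with
$\chi_0=\sum_{\pm i>0}t_i/|i|$. Thus the second identity holds on $V$ for the
constant function $1$, and it remains to prove it for $\psi$.

Let $q^\pm\colon Q^\pm\to V/\!/\Gm$ be the two GIT quotients for non-trivial
characters. They are proper. Over a point $v\in V^0$, their fibres are the
orbit spaces of $V_v^\pm$. Over any other point, both fibres are the same single
orbit. Let $o^\pm$ be the function $1/|\mathrm{Stab}|$ on $Q^\pm$. Near the
image of $y$, we then have an identity of constructible functions
\begin{equation}\label{eq-GIT}
 q^+_*o^+-q^-_*o^-=\Bigl(\sum_{i\ne0}\frac{t_i}i\Bigr)\,1_{V^0}.
\end{equation}
The function $f$ descends to all these quotients. Its nearby cycle operator
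$\Psi$ on constructible functions commutes with proper pushforward \cite{Ver}.
Locally, $Q^\pm$ is the quotient $\pi\colon W\to Q^\pm$ of a smooth slice by a
finite group $\mu_r$, and $o^\pm=\pi_*(1)/r$. Hence $\Psi(o^\pm)=\psi\,o^\pm$.
Apply $\Psi$ to \eqref{eq-GIT} and evaluate at $y$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm-num}]\label{par-proof}
Use the notation of \S\ref{par-opp}. Let $A$ be the scalars of $\Y$, of
dimension $k$, so that $\Z$ has scalars $A\times\lambda(\Gm)$.
We claim that for pure $c\in\MM(\Z)$, the motive $\Delta c$ is pure, and
\begin{equation}\label{eq-claim}
 I(\Delta c\cdot\nu_\Y)=(-1)^d\,\bar d\cdot I(c\cdot\nu_\Z).
\end{equation}
As $\nu_\Z=\nu\boxtimes\nu$, the claim gives \eqref{eq-J} for pure motives, with
$J(a)=-I(a\nu)$ and $J(m)=I(m\nu)$, and with $(-1)^{d-1}\bar d$ in place of
$\{d\}$. The theorem then follows from Theorems~\ref{thm-eps}
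and~\ref{thm-pure}.

\emph{Purity.} Map $\Z$ to $\Z^\pm$ by split filtrations, and put
$c^\pm=\gr^*c\cdot([\Z^\pm]-[\Z])$. The split filtrations cancel in
\eqref{eq-Delta}, so $\Delta c=\ev_!c^+-\ev_!c^-$. As $c$ is pure,
$\Gamma(\gr^*c)$ is supported on graded filtrations with each step in a single
weight. If the grading is not scalar, these weights are distinct, so each graded
piece is trivially filtered. Such a component of $\Grad\Z^\pm$ is a copy of
$\Z$, and $\Gamma([\Z^\pm]-[\Z])$ vanishes on it. So $c^\pm$ and $\Delta c$ are
pure, and the left side of \eqref{eq-claim} is $I(c^+\nu_\Y)-I(c^-\nu_\Y)$.

\emph{Reduction to a quotient.} For a representable \'etale map $\cU\to\Y$, we
have
\[
 \Grad\cU=\Grad\Y\times_\Y\cU,\qquad
 \Filt\cU=\Filt\Y\times_{\Grad\Y}\Grad\cU ;
\]
see \cite[\S1]{HL} and \cite[\S3]{Bu2}. Pull $c$ back to an \'etale cover, and
divide it by the number of points in the fibre. By Lemma~\ref{lem-I}, this
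changes neither $I(c^\pm\nu_\Y)$ nor $I(c\,\nu_\Z)$. So we may assume $\Y=Y/G$,
with $Y$ affine and $G=\GL(N)$. Then $\Grad\Y=\coprod Y^\mu/G^\mu$, over
conjugacy classes of cocharacters. Identifying $\Y$ with its scalar graded
points of weight one if $k=1$, we may assume instead that $G$ is a product of
general linear groups, with $A$ central and acting trivially on $Y$.

Working on one component at a time, and extending $c$ by zero, we now have
\[
 \Z=Y^\lambda/G^\lambda,\qquad \Z^\pm=Y^\pm/(G^\lambda\ltimes N^\pm),
\]
where $Y^\pm$ are the attracting loci of $\lambda^{\pm1}$, and $N^\pm$ are the
unipotent radicals of the opposite parabolics \cite[\S1.4]{HL}.
The scheme $Y$ has an invariant d-critical structure
\cite[Theorem~3.18]{BBBJ}. Hence each $y\in Y^\lambda$ has a
$\lambda$-invariant neighbourhood of the form in Lemma~\ref{lem-Behrend}
\cite[Proposition~2.43]{Jdc}.

At $y$, the tangent complex of $\Y$ is an extension of the complex
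$\mathfrak g\to T_yY$ and its shifted dual. The weights of $\mathfrak g$ are
symmetric, so $d_i=t_i-t_{-i}$, and $\dim G-\dim G^\lambda$ is even. Since
$\nu_\Y=(-1)^{\dim G}\nu_Y$, and similarly for $\Z$, the lemma gives
\begin{equation}\label{eq-local}
 \chi_0\bigl([Y^+_y/\Gm]\,\nu_\Y\bigr)-\chi_0\bigl([Y^-_y/\Gm]\,\nu_\Y\bigr)
 =(-1)^d\,\bar d\,\nu_\Z(y).
\end{equation}

\emph{Integration.} Let $T\subset G^\lambda$ be a maximal torus. After division
by the common factor $\chi(G^\lambda/T)$, which we omit, the classes
$[Y^\lambda/T]$ and $[Y^\pm/T]$ are toric units. The pullback of $\Z\to\Z^\pm$
to $Y^\pm/T$ is $(N^\pm\times Y^\lambda)/T$. Express $c$ on $Y^\lambda/T$ as in
Lemma~\ref{lem-toric}. Consider one point of this expression, lying over $y$,
with stabilizer $D$. It contributes $\nu_\Z(y)\,\chi_{k+1}(BD)$ to
$I(c\,\nu_\Z)$, and it contributes
\[
 \chi_k\bigl([Y_y^\pm/D]\,\nu_\Y\bigr)
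 -\nu_\Y(y)\,\chi_k\bigl((N^\pm\setminus1)/D\bigr)
\]
to $I(c^\pm\nu_\Y)$. If $\dim D\le k$, all contributions vanish: use
\eqref{eq-fibre}, and the fact that $\lambda$ preserves $\nu_\Y$ and has no
fixed points on $Y_y^\pm$ or $N^\pm\setminus1$.
Otherwise, $D^\circ=A\times\lambda(\Gm)$, with $A$ acting trivially, so
$\chi_k(-/D)=\chi_0(-/\Gm)/|\pi_0D|$. The terms for $N^+$ and $N^-$ agree, as
their weights are opposite. So the difference of the two contributions is
\eqref{eq-local} divided by $|\pi_0D|$. This proves \eqref{eq-claim}. \qed
\end{para}

\begin{corollary}\label{cor-JS}
Suppose that $\X$ is a moduli stack of objects in a linear category, with
$\Aut x=\mathrm{End}(x)^\times$, tangent complex $\mathrm{RHom}(x,x)[1]$, and
filtrations given by chains of subobjects. Then $\oDT_\alpha=\DT_\alpha$ and
$\bar d(\alpha,\beta)=d(\alpha,\beta)$. So the linear numerical formula holds in
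its original form, which is that of Joyce--Song.
\end{corollary}

\begin{proof}
Only the weights $0,\pm1$ occur along $\X_\alpha\times\X_\beta$, so $\bar d=d$.
Both $\chi_1(\epsilon_\alpha\nu u_0)$ and $\chi'_1(\epsilon_\alpha\nu u_0)$ can
be computed fibre by fibre, so we may restrict to one point $BG$, where
$G=\Aut x$. Let $T\subset G$ be a maximal torus. In both expressions we may
replace $u_0$ by $[BT]/\chi(G/T)$. For the first, this is Lemma~\ref{lem-I}.
For the second, $G$ is an extension of a product of general linear groups by a
unipotent group. So $\int_{BG}=[G/T]^{-1}\int_{BT}$, and the proof of
Corollary~\ref{cor-nopole} applies.

Finally, $T$ is the unit group of a subalgebra $K^r\subset\mathrm{End}(x)$.
The stabilizer in $T$ of a filtration is the unit group of a subalgebra of
$K^r$, hence connected. So $\chi_1$ and $\chi'_1$ agree on every term.
\end{proof}

\end{document}
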